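\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Singular limits of Volterra clocks:\\ a short proof by a pathwise barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Volterra clock is a continuous non-decreasing process that solves a convolution equation driven by a Brownian motion run along the clock itself. Abi Jaber, Attal and S\o jmark proved that, when the kernel concentrates at the origin, such clocks converge weakly to Brownian first passage times of curved boundaries. We give a short proof of their theorem. A single conditional expectation turns the monotonicity of the clock into a pathwise barrier, and the clock is then trapped between two nearby passage times of its own Brownian motion. No limit points have to be extracted or identified, and no martingale property has to be carried to the limit. The argument covers the full theorem and removes its quadratic growth assumption.
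\end{abstract}

\section{Introduction}

When a family of equations degenerates, the limiting equation often has many solutions, and the main work in a limit theorem is to explain which of them is selected. This note treats a case in which the selection can be read off before any limit is taken.

The equations in question are those of the \emph{Volterra clocks} of Abi Jaber, Attal and S\o jmark \cite{AAS}. These are continuous non-decreasing processes $X$ satisfying
\begin{equation}\label{eq:clock}
X_t = G_0(t)+\int_0^t K(t-s)\bigl(-\lambda X_s+\nu W_{f(X_s)}\bigr)\,ds\,,\quad t\le T\,,
\end{equation}
where $W$ is a Brownian motion and $W_{f(X)}$ is a martingale. If $K(t)\,dt$ is replaced by the Dirac mass $\delta_0$, the equation becomes
\begin{equation}\label{eq:H}
H(X_t)=G_0(t)\,,\qquad\text{where}\quad H(x):=(1+\lambda)x-\nu W_{f(x)}\,.
\end{equation}
The path $H$ typically visits a given level infinitely often. The main theorem of \cite{AAS} says that, as $K(t)\,dt\Rightarrow\delta_0$, the clock selects the \emph{first} passage of $H$ above $G_0(t)$.

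\subsection{Singular limits of integrated Volterra processes}

For $f(x)=x$, the clock is an integrated square-root process of Volterra type and the limit is Inverse Gaussian. Limits of this kind were obtained under fast mean reversion in \cite{Mechkov,AD,BF}, and for fractional kernels with vanishing exponent in \cite{AAR}. Those works use the affine transform formulas, which have no counterpart for general $f$. Wang, Xu and Zhu \cite{WXZ} recently reached the same limit, and a multitype version of it, from the cluster structure of nearly critical Hawkes processes.

McCrickerd \cite{McC21} gave a pathwise treatment of the Markovian case. There the clock solves a random ordinary differential equation, and its inverse converges to the running maximum of a Brownian motion with drift; see also \cite[Theorem~A.1]{McC26}. A general kernel provides no such differential equation.

To our knowledge, the only earlier proof for general $K$ and $f$ is that of \cite[Theorem~3.9]{AAS}. It has four stages. The clocks are first shown to be tight in the $M_1$ topology. Skorokhod's representation theorem and a convergence theory for time-changed paths then show that every limit point $X^*$ solves \eqref{eq:H}. Next, a localisation argument and the Burkholder--Davis--Gundy inequality show that $W^*_{f(X^*)}$ is still a martingale. Finally, $X^*_t$ is identified with the first passage time, because it dominates that time and has the same mean. The last two stages require $f$ to grow at most quadratically.

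\subsection{A pathwise barrier for Volterra clocks}

We replace this scheme by an inequality for a single clock. Suppose that $K$ has mass close to one on a short interval $[0,h]$ and little mass elsewhere. Since the clock cannot run backwards,
\[
X_{t-h}\le \E[X_t\mid\mathcal F_{t-h}]\,.
\]
The right-hand side can be estimated from \eqref{eq:clock}, because the integrand is a supermartingale. The outcome is $H(X_{t-h})\le G_0(t)$, up to a small error. The same holds at all earlier times, and a continuous clock skips no value. Hence $X_{t-h}$ cannot lie beyond the first passage of $H$ above a level slightly higher than $G_0(t)$. This is the selection mechanism. A matching lower bound comes straight from the equation, and the limit theorem follows by squeezing.

Besides elementary martingale theory, the proof uses only the portmanteau theorem and the standard description of $M_1$ convergence for monotone functions. It uses no result of \cite{AAS}, but it does borrow some ideas. The bound on mean increments in Lemma~\ref{lem:clock} is that of \cite[Lemma~5.4]{AAS}, and we repeat its short proof. The comparison of the clock with a running maximum goes back to \cite{McC21}. The displayed inequality is an integrated form of the non-negativity of forward variance, a constraint that underlies the state space of the Volterra Heston model in \cite{AE}. What we add is its use as a barrier for the clock.

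\paragraph{Outline of the paper.} Section~\ref{sec:framework} fixes the topology. Section~\ref{sec:main} states the barrier (Proposition~\ref{prop:barrier}) and the limit theorem (Theorem~\ref{thm:main}). Section~\ref{sec:application} applies the theorem to boundaries that grow more slowly than a square root. All proofs are in Section~\ref{sec:proofs}.

\section{Functional convergence framework}\label{sec:framework}

Fix $T>0$. Let $D^\uparrow[0,T]$ be the set of non-negative, non-decreasing c\`adl\`ag functions on $[0,T]$, with Skorokhod's $M_1$ topology. This topology is metrisable, and by \cite[Corollary~12.5.1]{Whitt} a sequence converges in it exactly when it converges pointwise on a dense subset of $[0,T]$ containing $0$ and $T$. As in \cite{AAS}, we work on the product space
\[
D^\circ[0,T]:=C[0,\infty)\times D^\uparrow[0,T]\,,
\]
where the first factor carries the topology of locally uniform convergence. The following standard observation reduces everything to estimates at a fixed time.

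\begin{lem}\label{lem:metric}
Let $\mu$ be Lebesgue measure on $[0,T]$ plus unit masses at $0$ and $T$. Then
\[
d(x,y):=\int_{[0,T]}1\wedge|x(t)-y(t)|\,\mu(dt)
\]
is a metric on $D^\uparrow[0,T]$ that induces the $M_1$ topology.
\end{lem}

The proof is given in Section~\ref{subsec:proof_metric}.

\section{Volterra clocks: barrier and limit theorem}\label{sec:main}

\begin{defn}\label{def:clock}
An \emph{input} $(G_0,K,f,\lambda,\nu)$ consists of a non-decreasing function $G_0:[0,T]\to\R_+$ with $G_0(0)=0$, a kernel $K\in L^1([0,T],\R_+)$, a continuous non-decreasing function $f:\R_+\to\R_+$ with $f(0)=0$, and constants $\lambda,\nu\ge0$.

A \emph{clock} for this input is a pair $(W,X)$, where $W$ is a standard Brownian motion and $(X_t)_{t\le T}$ is a continuous non-decreasing process with $X_0=0$, such that $M:=W_{f(X)}$ is a martingale in its own filtration and \eqref{eq:clock} holds almost surely.
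\end{defn}

We write $(K*x)(t):=\int_0^tK(r)\,x(t-r)\,dr$ and $\Upsilon:=\nu M-\lambda X$. With $H$ as in \eqref{eq:H}, we then have
\begin{equation}\label{eq:short}
X=G_0+K*\Upsilon\qquad\text{and}\qquad H(X_t)=X_t-\Upsilon_t\,.
\end{equation}

\subsection{The barrier}

For $h\in(0,T]$, we measure the distance from $K$ to the Dirac mass by
\[
\varepsilon(K,h):=\Bigl|1-\int_0^hK(r)\,dr\Bigr|+\int_h^TK(r)\,dr\,.
\]

\begin{prop}[Pathwise barrier]\label{prop:barrier}
Let $(W,X)$ be a clock, let $0<h\le t\le T$, and set $\eta:=\varepsilon(K,h)\sup_{s\le T}|\Upsilon_s|$. Then, almost surely,
\begin{align}
\max_{0\le x\le X_{t-h}}H(x)&\le G_0(t)+\eta\,,\label{eq:upper}\\
\max_{0\le x\le X_{t}}H(x)&\ge G_0(t)-\eta-(X_t-X_{t-h})\,.\label{eq:lower}
\end{align}
\end{prop}

The proof is given in Section~\ref{subsec:proof_barrier}.

\subsection{Weak convergence to first passage processes}

\begin{thm}\label{thm:main}
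For each $n$, let $(W^n,X^n)$ be a clock for an input $(G_0^n,K^n,f^n,\lambda^n,\nu^n)$. Assume that:
\begin{itemize}
\item $K^n(t)\,dt\Rightarrow\delta_0(dt)$ weakly on $[0,T]$;
\item $G_0^n$ converges pointwise on $[0,T]$ to a continuous function $G_0$;
\item $f^n\to f$ locally uniformly on $\R_+$;
\item $\lambda^n\to\lambda$ and $\nu^n\to\nu$.
\end{itemize}
Then $(W^n,X^n)\Rightarrow(W^*,X^*)$ on $D^\circ[0,T]$, where $W^*$ is a standard Brownian motion and
\[
X^*_t:=\inf\{x\ge0:(1+\lambda)x-\nu W^*_{f(x)}>G_0(t)\}\,,\quad t\le T\,.
\]
\end{thm}

The proof is given in Section~\ref{subsec:proof_main}.

\begin{rem}
Theorem~3.9 of \cite{AAS} has the same conclusion under three further hypotheses: each $f^n$ is $C^1$ with a derivative of at most linear growth; $\sup_n\sup_xf^n(x)/(1+x^2)<\infty$; and each $f^n(X^n_t)$ is a stopping time of a filtration in which $W^n$ is a Brownian motion. It is therefore contained in Theorem~\ref{thm:main}. In both statements the clocks are given, so the existence theory of \cite{AAS} plays no part in the proof.
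\end{rem}

\section{An application: slowly growing boundaries}\label{sec:application}

The growth condition in \cite{AAS} restricts the limit to boundaries that grow at least like a square root. Theorem~\ref{thm:main} has no such restriction. Let $b$ be any continuous increasing bijection of $\R_+$, put $f:=b^{-1}$, and take $K^n(t)=ne^{-nt}$, $G_0^n(t)=t$, $\lambda^n=0$, $\nu^n=1$ and
\[
f^n(x):=n\int_0^{1/n}\bigl(f((x+y)\wedge n)-f(y\wedge n)\bigr)\,dy\,.
\]
Each $f^n$ is $C^1$ with a bounded non-negative derivative, so clocks for these inputs exist by \cite[Theorem~3.8]{AAS}. Since $f^n\to f$ locally uniformly, they converge to the process $X^*$ given by
\[
f(X^*_t)=\inf\{s\ge0:W^*_s<b(s)-t\}\,.
\]

\begin{example}
Take $b(s)=s^{1/3}$. Then $(X_t^*)^3$ is at most the first passage time of $W^*$ below $-t$, which has the law of $t^2/N^2$ for a standard normal variable $N$. Hence
\[
\E\bigl[W^*_{f(X^*_t)}\bigr]=\E[X^*_t]-t\le t^{2/3}\,\E\bigl[|N|^{-2/3}\bigr]-t\,,
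\]
and this is negative for large $t$. So, for large $T$, the process $W^*_{f(X^*)}$ is not a martingale, although the limit theorem holds.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:barrier}}\label{subsec:proof_barrier}

Let $(\mathcal F_t)_{t\le T}$ be the filtration generated by $M$ and the null sets.

\begin{lem}\label{lem:clock}
For every clock, $X$ is adapted, $\Upsilon$ is a supermartingale, and
\begin{equation}\label{eq:mean}
\E[X_t-X_s]\le G_0(t)-G_0(s)\,,\quad 0\le s\le t\le T\,.
\end{equation}
\end{lem}

\begin{proof}
Write \eqref{eq:clock} as $X+\lambda K*X=A$, where $A:=G_0+\nu K*M$. As $M$ is centred and $\E|M_s|\le\E|M_T|$, Fubini's theorem shows that $A_t$ is integrable with mean $G_0(t)$. As $X$ is non-negative and non-decreasing, so is $K*X$. Thus $0\le X_t-X_s\le A_t-A_s$, which gives \eqref{eq:mean}.

Choose $\beta$ with $\lambda\int_0^Te^{-\beta r}K(r)\,dr<1$. Then $x\mapsto A-\lambda K*x$ is a contraction of $C[0,T]$ for the norm $\sup_te^{-\beta t}|x(t)|$, with fixed point $X$. Its iterates started from $0$ are adapted, hence so is $X$. Therefore $\Upsilon$ is a martingale minus an integrable, adapted, non-decreasing process.
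\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Put $\kappa:=\int_0^hK(r)\,dr$. For $u\in[h,t]$, split the equation as
\begin{equation}\label{eq:split}
X_u=G_0(u)+\int_0^hK(r)\,\Upsilon_{u-r}\,dr+J_u\,,\qquad J_u:=\int_h^uK(r)\,\Upsilon_{u-r}\,dr\,.
\end{equation}
By the definition of $\eta$,
\begin{equation}\label{eq:error}
|\kappa\Upsilon_s+J_u-\Upsilon_s|\le\eta\quad\text{for all }s\le T\,.
\end{equation}

The variable $J_u$ is $\mathcal F_{u-h}$-measurable, and $\E[\Upsilon_{u-r}\mid\mathcal F_{u-h}]\le\Upsilon_{u-h}$ for $r\le h$. Since $\sup_s\E|\Upsilon_s|<\infty$, we may condition under the integral in \eqref{eq:split}. Using \eqref{eq:error} afterwards, we get
\[
X_{u-h}\le\E[X_u\mid\mathcal F_{u-h}]\le G_0(u)+\kappa\Upsilon_{u-h}+J_u\le G_0(t)+\Upsilon_{u-h}+\eta\,.
\]
By \eqref{eq:short}, this says that $H(X_{u-h})\le G_0(t)+\eta$. The bound holds almost surely for each $u\in[h,t]$, hence for all such $u$ at once by continuity. As $u$ runs through $[h,t]$, the value $X_{u-h}$ covers $[0,X_{t-h}]$. This proves \eqref{eq:upper}.

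Now let $s$ minimise $\Upsilon$ over $[t-h,t]$. Then \eqref{eq:split} and \eqref{eq:error} give
\[
X_t\ge G_0(t)+\kappa\Upsilon_s+J_t\ge G_0(t)+\Upsilon_s-\eta\,.
\]
Hence $H(X_s)=X_s-\Upsilon_s\ge G_0(t)-\eta-(X_t-X_s)$. Since $X_{t-h}\le X_s\le X_t$, this proves \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof_main}

We first check that passage times of nearby levels are close.

\begin{lem}\label{lem:passage}
Let $W$ be a standard Brownian motion, let $f,\lambda,\nu$ be as in Definition~\ref{def:clock}, and define $H$ by \eqref{eq:H}. Set $\tau(a):=\inf\{x\ge0:H(x)>a\}$ for $a\in\R$. Almost surely, $\tau$ is finite, non-decreasing and right-continuous, with $\tau(0)=0$. Moreover,
\begin{equation}\label{eq:passage}
\E[\tau(b)-\tau(a)]\le b-a\,,\quad a<b\,.
\end{equation}
\end{lem}

\begin{proof}
Monotonicity and right-continuity follow from the definition. Fix $R>0$ and put $\sigma_a:=\tau(a)\wedge R$. On $\{\sigma_a<\sigma_b\}$, continuity of $H$ gives $H(\sigma_a)\ge a$ and $H(\sigma_b)\le b$. Optional stopping of the continuous martingale $x\mapsto W_{f(x)}$ at these bounded stopping times yields
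\[
(1+\lambda)\,\E[\sigma_b-\sigma_a]=\E[H(\sigma_b)-H(\sigma_a)]\le b-a\,.
\]
For $a<0$ we have $\tau(a)=0$. Letting $R\to\infty$ and $a\uparrow0$ therefore gives $\E[\tau(b)]\le b$ for $b\ge0$, so $\tau$ is finite and $\tau(0)=0$. For general $a<b$, letting $R\to\infty$ gives \eqref{eq:passage}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H^n$ and $\Upsilon^n$ be the processes attached to the $n$-th clock. From the same Brownian motion $W^n$, but with the limiting parameters, define
\[
L^n(x):=(1+\lambda)x-\nu W^n_{f(x)}\,,\quad \tau^n(a):=\inf\{x\ge0:L^n(x)>a\}\,,\quad Z^n_t:=\tau^n(G_0(t))\,.
\]
Lemma~\ref{lem:passage} applies to $\tau^n$. Thus $Z^n$ has paths in $D^\uparrow[0,T]$ and starts from $0$, and $(W^n,Z^n)$ has the law of $(W^*,X^*)$ for every $n$. We show that $X^n$ is close to $Z^n$.

\paragraph{The errors vanish.} For each fixed $h\in(0,T)$, weak convergence of the kernels gives $\varepsilon(K^n,h)\to0$. We can therefore choose $h_n\to0$ so slowly that $\varepsilon_n:=\varepsilon(K^n,h_n)\to0$. We claim that
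\[
\rho_n:=\varepsilon_n\sup_{s\le T}|\Upsilon^n_s|+\sup_{x\le X^n_T}|H^n(x)-L^n(x)|\longrightarrow0\quad\text{in probability.}
\]
By \eqref{eq:mean}, $\Prob(X^n_T>R)\le\sup_mG_0^m(T)/R$, so it is enough to argue on $\{X^n_T\le R\}$ for fixed $R$. On that event, \eqref{eq:short} gives
\[
\rho_n\le\varepsilon_n\Bigl(R+\sup_{x\le R}|H^n(x)|\Bigr)+\sup_{x\le R}|H^n(x)-L^n(x)|\,.
\]
The right-hand side is a function of the path $W^n$ alone. If $W^n$ is replaced by a fixed continuous path, it tends to zero, since that path is uniformly continuous on compacts and $f^n\to f$ uniformly on $[0,R]$. All the $W^n$ have the same law, so the claim follows.

\paragraph{Squeezing at a fixed time.} Fix $t\in(0,T]$, take $n$ large enough that $h_n\le t$, and put $g:=G_0(t)$ and $\Delta_n:=X^n_t-X^n_{t-h_n}$. By \eqref{eq:mean}, $\limsup_n\E[\Delta_n]\le G_0(t)-G_0(t-h)$ for every $h\in(0,t)$. As $G_0$ is continuous, $\E[\Delta_n]\to0$. So, for any $\gamma>0$, the event
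\[
\Omega_n:=\bigl\{|G_0^n(t)-g|+\rho_n+\Delta_n<\gamma\bigr\}
\]
has probability tending to one. On $\Omega_n$, Proposition~\ref{prop:barrier} gives
\[
\max_{x\le X^n_{t-h_n}}L^n(x)<g+\gamma\qquad\text{and}\qquad\max_{x\le X^n_t}L^n(x)>g-\gamma\,.
\]
The first inequality implies $X^n_{t-h_n}\le\tau^n(g+\gamma)$, and the second implies $\tau^n(g-\gamma)\le X^n_t$. Hence
\[
\tau^n(g-\gamma)\le X^n_t\le\tau^n(g+\gamma)+\gamma\quad\text{on }\Omega_n\,.
\]
This interval also contains $Z^n_t=\tau^n(g)$, and by \eqref{eq:passage} its mean length is at most $3\gamma$. Therefore $\E[1\wedge|X^n_t-Z^n_t|]\le3\gamma+\Prob(\Omega_n^c)$. Since $\gamma$ is arbitrary,
\begin{equation}\label{eq:fixed}
\E\bigl[1\wedge|X^n_t-Z^n_t|\bigr]\longrightarrow0\,.
\end{equation}
This also holds at $t=0$, where both processes vanish.

\paragraph{Conclusion.} Integrating \eqref{eq:fixed} against $\mu$ gives $\E[d(X^n,Z^n)]\to0$, by dominated convergence. By Lemma~\ref{lem:metric}, we may metrise $D^\circ[0,T]$ by adding $d$ to a metric for $C[0,\infty)$. For any bounded $1$-Lipschitz function $\Psi$ on this space,
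\[
\bigl|\E[\Psi(W^n,X^n)]-\E[\Psi(W^*,X^*)]\bigr|=\bigl|\E[\Psi(W^n,X^n)-\Psi(W^n,Z^n)]\bigr|\le\E[d(X^n,Z^n)]\longrightarrow0\,.
\]
The portmanteau theorem completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:metric}}\label{subsec:proof_metric}

\begin{proof}
By right-continuity and the atom of $\mu$ at $T$, $d$ separates points, so it is a metric. Suppose that $x_k\to x$ in $M_1$. Then $x_k(t)\to x(t)$ at $0$, at $T$ and, by monotonicity, at every continuity point of $x$. This is convergence $\mu$-almost everywhere, so $d(x_k,x)\to0$. Conversely, if $d(x_k,x)\to0$, then every subsequence has a further subsequence that converges $\mu$-almost everywhere. A set of full $\mu$-measure is dense and contains $0$ and $T$, so that subsequence converges to $x$ in $M_1$. Hence the whole sequence does.
\end{proof}

\end{document}
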